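\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bE}{\mathbf E}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Colour entanglement, the QCD vacuum and cosmological dark energy: the residual energy from first principles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strong interaction has been credited with the dark energy (DE) of the universe in two ways: through the colour entanglement of isolated ``orphan'' quarks left by the cosmic QCD transition, and through a term in the vacuum energy linear in the Hubble rate $H$. Both proposals rest on estimates or conjectures. We compute both quantities in Hamiltonian lattice QCD, with dynamical quarks, untruncated $SU(3)$ links and no expansion in the coupling. The energy of an arbitrary colour singlet of orphans is obtained in closed form, and its density falls as the inverse square of the scale factor. Assuming a unique vacuum with a mass gap, we prove that expansion raises the vacuum energy density of a flat universe by $M^2H^2+O(H^3)$, uniformly in the volume, and we determine $M$. The linear term thus vanishes at every lattice spacing, and neither mechanism yields DE.
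\end{abstract}

Supernovae, the microwave background and galaxy surveys agree that about seventy per cent of the energy in the universe drives an accelerated expansion \cite{obs}. The density of this component is $\rho_{DE}\simeq3.3$ GeV\,m$^{-3}$, and its ratio $w$ of pressure to density is near $-1$, with recent hints of evolution \cite{desi}. An explanation that needs no new fields would be very attractive. Quantum Chromodynamics (QCD), with its dynamically generated scale $\Lambda$ and its complicated vacuum, has long been the favourite place to look for one.

Banerjee {\it et al.} \cite{ban} proposed that the cosmic quark-hadron transition leaves behind widely separated orphan quarks whose colours remain entangled in a singlet. They estimated the associated energy from the bag model and from a cubic inter-quark potential, took it to be constant in time, and obtained roughly $\rho_{DE}$. A calculation from QCD itself seemed out of reach. A second line of work \cite{lin} attributes to the QCD vacuum an excess energy density
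\begin{equation}\label{conj}
\rho_{\rm expanding}-\rho_{\rm static}=c_H\,\Lambda^3H .
\end{equation}
This is now the most developed version of the idea, and in 2026 it was reported to fit the combined data better than a cosmological constant \cite{vwz,lee}. Local effective field theory suggests $H^2$ in place of $H$, but the proponents reply that tunnelling between topological sectors is nonlocal and circumvents the mass gap. They present (\ref{conj}) as a conjecture, and expect a lattice computation of the vacuum energy to confirm it \cite{lee}.

In this letter we carry out both calculations in the lattice theory. The outcome is negative: the estimates of \cite{ban} are replaced by an identity that excludes a constant density, and the coefficient $c_H$ is shown to be zero. The first result needs no dynamical assumption. The second needs only a unique, gapped vacuum.

We use the Kogut--Susskind Hamiltonian \cite{ks} on a periodic lattice of $L^3$ sites and spacing $b$,
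\begin{equation}\label{ks}
\begin{split}
\cH={}&\frac{g^2}{2b}\sum_\ell\bE_\ell^2-\frac1{g^2b}\sum_P({\rm tr}\,U_P+{\rm h.c.})\\
&+\frac1{2b}\sum_{\ell=(xy)}(\eta_\ell\,q_x^\dagger U_\ell q_y+{\rm h.c.})+m\sum_x(-1)^xq_x^\dagger q_x .
\end{split}
\end{equation}
Here $U_\ell\in SU(3)$, $\bE_\ell$ is the electric field, $P$ runs over plaquettes, the $\eta_\ell$ are the staggered phases, and a sum over quark fields is understood. Physical states obey Gauss's law. We write $\Omega$ for the vacuum and $E_0$ for its energy. Apart from the number in (\ref{mu}) below, nothing depends on the choice of lattice quarks. In particular, Wilson quarks with a complex mass, and hence a $\theta$ angle, are allowed.

Consider the orphans first. The physical transition is a crossover \cite{aoki}, but let us grant that $N$ of them are produced, with $N$ a multiple of three. As in any definition of an inter-quark potential, we represent them by static triplet sources at distinct sites $x_i$. Their rest mass is ordinary matter and is left out. Gauss's law makes the reduced state of their colour indices invariant under an independent rotation at each site, so that this state is maximally mixed. Colour entanglement therefore has a meaning only after parallel transport to a common point.

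Choose any tree of links that contains all the $x_i$, and a root on it, as in the gauge fixing of \cite{creutz}. Let $U_i$ be the product of link matrices from $x_i$ to the root, and put $W=U_1\otimes\dots\otimes U_N$. In $W^\dagger\Phi$ all the colour indices of a physical state $\Phi$ transform at the root. The physical states in which the orphans have the singlet wave function $\chi$ are thus exactly
\[
\Phi=W(\Psi\otimes\chi),
\]
with $\Psi$ a physical state without orphans. Let $S_\ell$ be the set of orphans whose path passes through $\ell$, and let $\bT_\ell=\sum_{i\in S_\ell}\bT_i$ be their total colour generator. Our first result is that, {\it at any coupling, for every tree and all normalised $\Psi$ and $\chi$,}
\begin{equation}\label{id}
\langle\Phi|\cH|\Phi\rangle=\langle\Psi|\cH|\Psi\rangle+E_{col},\qquad
E_{col}=\frac{g^2}{2b}\sum_{\ell\in{\rm tree}}\langle\chi|\bT_\ell^2|\chi\rangle .
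\end{equation}

To see this, note that $W$ commutes with every term of (\ref{ks}) except the electric energy of the tree links. For such a link, take $\bE_\ell$ to be the generator acting at the end nearer the root; $\bE_\ell^2$ is the same at both ends. The transporter from that end to the root is common to all $i\in S_\ell$ and does not involve $U_\ell$. If $\mathcal R_\ell$ denotes the orthogonal matrix by which it acts on the generators, then
\[
W^\dagger\bE_\ell W=\bE_\ell+\mathcal R_\ell\bT_\ell,\qquad
W^\dagger\bE_\ell^2W=\bE_\ell^2+2\bE_\ell\cdot\mathcal R_\ell\bT_\ell+\bT_\ell^2 .
\]
The operator $\bT_\ell$ takes a singlet into an octet, so the cross term has no matrix element between singlets. This proves (\ref{id}).

The lowest state with a given $\chi$ consequently has $\Psi=\Omega$. In it, every gauge-invariant observable of the gluons and dynamical quarks that does not involve the electric field on the tree keeps its vacuum value. No volume of perturbative vacuum survives. Moreover, $\bT_\ell\chi=-\sum_{j\notin S_\ell}\bT_j\chi$, so that
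\begin{equation}\label{pair}
E_{col}=-\frac{g^2}{2b}\sum_{i<j}d_{ij}\,\langle\chi|\bT_i\cdot\bT_j|\chi\rangle ,
\end{equation}
where $d_{ij}$ counts the tree links between $x_i$ and $x_j$. For a quark and an antiquark it has long been known that the potential grows at most linearly \cite{seiler}. Equation (\ref{pair}) shows that many-body entanglement does not produce a cubic law either. Dilating the configuration and its tree by an integer factor, at fixed $b$, multiplies $E_{col}$ by the same factor. {\it For every singlet, the density $\rho_{col}$ therefore scales as $a^{-2}$ with the scale factor $a$}, which corresponds to $w=-1/3$.

The size of the effect follows as well. If the orphans are at least $r$ sites apart, in the maximum norm that we use throughout, then
\begin{equation}\label{two}
\frac{2g^2}{3b}\,N\lfloor r/2\rfloor\ \le\ \min_{{\rm tree},\,\chi}E_{col}\ \le\ \frac{64g^2}{3b}\,LN^{2/3}.
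\end{equation}
For the upper bound, put $k=\lfloor N^{1/3}\rfloor$ and $d=\lceil L/k\rceil\le4LN^{-1/3}$. A path of at most $k^3d$ links visits all points of a grid of spacing $d$, and each orphan can be joined to the grid by at most $3d$ links. A spanning tree of the union has at most $16LN^{2/3}$ links. Number the orphans in depth-first order, so that each $S_\ell$ is an interval, and antisymmetrise consecutive triples. An interval cuts at most two triples. Each cut triple contributes the Casimir $4/3$, and cross terms vanish, so $\langle\bT_\ell^2\rangle\le8/3$.

For the lower bound, surround each orphan by the cubes of radius $0,\dots,\lfloor r/2\rfloor-1$. No link crosses two of their surfaces. Regard $|S_\ell|$ as a flow towards the root. The net flow out of each cube is $1$ modulo $3$, so each surface is crossed by a link with $|S_\ell|$ not divisible by three. On that link $\bT_\ell^2\ge4/3$, which completes the proof of (\ref{two}). In terms of the number density $n$, the minimal $\rho_{col}$ is at most $64g^2n^{2/3}/3b^2$, and the exponent is sharp for evenly spread orphans.

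If the singlet is not forced to persist, the light quarks reduce the cost much further. Pick one quark field, let $\nu$ be its occupation number at an orphan's site, and let $|c\rangle$ be the orphan's colour states. The gauge-covariant maps
\[
\Gamma_1=\sum_c|c\rangle\,q_c\,\nu^{-1/2}\,1_{\nu>0},\qquad
\Gamma_2=\frac1{\sqrt{12}}\sum_{c,d,e}\epsilon_{cde}\,|c\rangle\,q_d^\dagger q_e^\dagger\,1_{\nu=0}
\]
insert the orphan as part of a meson or a baryon, and satisfy $\Gamma_1^\dagger\Gamma_1+\Gamma_2^\dagger\Gamma_2=1$. Apply them at every $x_i$ to any state $\Psi$ and average over the outcomes. For each orphan, the only terms of (\ref{ks}) whose expectation can change are six hopping terms of norm $3/2b$ and one mass term of norm $3m$. Each changes by at most twice its norm. The orphans can thus be added to any state at a cost in energy density of at most
\begin{equation}\label{mu}
\mu n,\qquad \mu=18/b+6m .
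\end{equation}

The abundance quoted in \cite{ban}, up to $10^{45}$ orphans per $10^{77}$ baryons, gives $n\le2.5\times10^{-33}$ m$^{-3}$ today. With $b=0.1$ fm and $g=1$, the bound (\ref{two}) is below $3\times10^{-5}\rho_{DE}$ and the bound (\ref{mu}) is below $3\times10^{-32}\rho_{DE}$. Even with $b$ equal to the Planck length, (\ref{mu}) is below $2\times10^{-13}\rho_{DE}$. The bag estimate of \cite{ban} is itself proportional to $n$. It matches $\rho_{DE}$ because it is evaluated at the QCD epoch and not diluted afterwards.

There remains the first term of (\ref{id}), which belongs to the theory without orphans. The state of an expanding universe is not exactly $\Omega$, and it is here that (\ref{conj}) would have to arise.

We take the lattice to be comoving in a spatially flat universe, so that $b=ab_0$. The couplings $g>0$ and $m$ may be any smooth functions of $b$, for instance those that keep hadron masses fixed. With canonically normalised quark fields, $\dot a$ does not appear in $\cH$. Let
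\[
a(t)=\alpha(\ve t),\qquad 0\le t\le1/\ve ,
\]
where $\alpha$ is smooth, positive and constant for negative argument. Then $H=\ve\alpha'/\alpha$, so powers of $\ve$ count powers of $H$. This covers any fixed number of $e$-folds of de Sitter or other expansion. The state $\psi(t)$ starts in the vacuum and obeys the exact Schr\"odinger equation.

Our one assumption is that, over the range of $a$ in question, the vacuum is unique among physical states and lies below the rest of their spectrum by a gap $\Delta>0$ independent of $L$. In QCD, $\Delta$ is the pion mass. Let ${\cal V}=(Lb)^3$, and let $|k\rangle$ and $E_k$ be the instantaneous physical eigenstates and energies. Our second result is that
\begin{equation}\label{main}
\begin{gathered}
\delta\rho\equiv\frac{\langle\psi|\cH|\psi\rangle-E_0}{\cal V}=M^2H^2+O(\ve^3),\\
M^2=\frac1{\cal V}\sum_{k\ne0}\frac{|\langle k|\,a\,\partial_a\cH\,|\Omega\rangle|^2}{(E_k-E_0)^3},
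\end{gathered}
\end{equation}
{\it where both $M^2$ and the constant in the remainder are bounded independently of $L$ and $t$.} The subtraction is the one that defines (\ref{conj}). Uniformity in $L$ is essential, since it allows the box to exceed the horizon and so includes any infrared effect.

A quadratic law is familiar from adiabatic perturbation theory \cite{dgp}, but the errors of that expansion grow with the volume. Bachmann, De Roeck and Fraas \cite{bdf} removed this defect for spin systems, and their theorem was extended to lattice fermions in \cite{mt}. We follow their idea of dressing the vacuum. Those theorems concern finite-dimensional sites and bounded observables, and the basic error during the driving is $O(\ve)$, precisely the order of (\ref{conj}). We need infinite-dimensional links, a gap on physical states only, and the unbounded energy to second order. We therefore give the derivation in full.

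Put $\kappa=g^2/2b$ and $s=\ve\int_0^t\kappa\,dt$. This variable ranges over an interval $[0,s_1]$ independent of $\ve$, and a prime will now denote $\partial_s$. Then
\[
i\ve\psi'=h\psi,\qquad h=\cH/\kappa=\sum_\ell\bE_\ell^2+V(s),
\]
so that the unbounded part has become independent of time. Group each site with its three outgoing links into a cell, and let $D(x,r)$ be the cube of cells within distance $r$ of $x$. We have $V=\sum_xV_x$, where $V_x$ is supported in $D(x,1)$ and is bounded together with all its derivatives. All operators below are even in the quark fields, so those with disjoint supports commute. The constants $C$, $C_p$ and $v$ never depend on $L$, $s$ or $\ve$. Operator integrals are meant in the strong sense.

The only result we import is the Lieb--Robinson bound. Let $\gamma(r)$ be either $(1+r)^{-4}$ or $e^{-r}(1+r)^{-4}$. Suppose a Hamiltonian consists of time-independent, possibly unbounded, single-cell terms, and of bounded Hermitian terms $\Theta_Z(t)$, continuous in $t$ and supported on sets $Z$, with $\sum_{Z\ni x,y}\|\Theta_Z\|\le J\gamma(|x-y|)$. Then bounded operators supported on $X_1$ and $X_2$ satisfy
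\begin{equation}\label{lr}
\|[O_1(t),O_2]\|\le C\|O_1\|\|O_2\|\,e^{CJ|t|}\sum_{x\in X_1,\,y\in X_2}\gamma(|x-y|).
\end{equation}
Unbounded single-cell terms are treated in \cite{nsy}, and the same proof applies to even fermionic operators \cite{nsyf}.

We draw two consequences. First, let $O$ be supported in $D(x,r)$. For $r'\ge r$, let $O^{(r')}$ be its evolution for a time $t$ under $h$, frozen or time dependent, when only the $V_y$ with $|y-x|<r'$ are kept. This operator is supported in $D(x,r')$. The terms added in passing from $r'-1$ to $r'$ lie at distance at least $r'-r-2$ from the support of $O$. Duhamel's formula and (\ref{lr}), with the exponential $\gamma$, give
\begin{equation}\label{shell}
\|O^{(r')}-O^{(r'-1)}\|\le C\|O\|\min\{1,\ (1+r')^6e^{v|t|+r-r'}\}.
\end{equation}

Second, call $B$ a {\it local sum} if $B=\sum_x\sum_{r\ge0}B_{x,r}$, with $B_{x,r}$ supported in $D(x,r)$ and $\|B_{x,r}\|\le C_p(1+r)^{-p}$ for every $p$. Such an operator has norm at most $CL^3$. A Hermitian local sum $A$ satisfies the hypothesis of (\ref{lr}) with the power-law $\gamma$. Summing (\ref{lr}) over the terms of $B$, we find for $|\lambda|\le1$ and $O$ supported on a set $X$ that
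\begin{equation}\label{comm}
\|[e^{i\lambda A}Be^{-i\lambda A},O]\|\le C\,|X|\,\|O\| .
\end{equation}

Let $\cL$ be the class of gauge-invariant operators $B(s)$, smooth in $s$, that are local sums together with all their derivatives. It contains $V'$. It is closed under commutators, because $[B_{x,r},\tilde B_{y,r'}]$ vanishes unless $|x-y|\le r+r'$ and is then supported in $D(x,r+2r')$.

The class is also preserved by averages of the frozen evolution $\tau_u(B)=e^{iuh}Be^{-iuh}$. Write each $\tau_u(B_{x,r})$ as a telescoping sum over $r'\ge r$, and collect the pieces with given $x$ and $r'$. For $r'\le4v|u|$ their sum is bounded by a constant. For larger $r'$, the pieces with $r\ge r'/2$ are small by the decay of $B_{x,r}$, and the others carry a factor $e^{-r'/4}$ by (\ref{shell}). Thus $\tau_u(B)$ is a local sum with constants $C_p(1+|u|)^p$. Repeated use of
\[
\partial_s\tau_u(B)=\tau_u(B')+i\int_0^u\tau_{u_1}\big([V',\tau_{u-u_1}(B)]\big)\,du_1
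\]
shows that its derivatives are also local sums with constants polynomial in $u$. Any integral of $\tau_u(B)$ against a rapidly decreasing function therefore lies in $\cL$.

The gap now enters, through the filtering method of Hastings and Wen \cite{hw}. Choose a real, even Schwartz function $f$ whose Fourier transform equals one at zero and vanishes at frequencies of modulus $\Delta/\max\kappa$ or more. Put $F(u)={\rm sgn}(u)\int_{|u|}^\infty f$, so that $dF/du=\delta-f$. For Hermitian $B\in\cL$ define the Hermitian elements of $\cL$
\[
\bar B=\int f(u)\,\tau_u(B)\,du,\qquad I(B)=\int F(u)\,\tau_u(B)\,du .
\]
Let $e_0=E_0/\kappa$, and let $\cG$ be $(h-e_0)^{-1}$ on excited physical states and zero on $\Omega$. Then
\begin{equation}\label{filter}
i[h,I(B)]=\bar B-B,\qquad \bar B\Omega=\langle B\rangle_\Omega\,\Omega,\qquad I(B)\Omega=i\cG B\Omega .
\end{equation}
The first relation is an integration by parts. It shows that $I(B)$ preserves the domain of $h$, and that its commutator with this unbounded operator is again in $\cL$. The other two follow from the spectral theorem. They need the gap only on physical states, because $B\Omega$ is physical. Fixing the phase of $\Omega$ by $\langle\Omega|\Omega'\rangle=0$, we have in particular
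\[
\Omega'=-\cG V'\Omega=iK\Omega,\qquad K=I(V').
\]

We next construct an approximate solution $e^{iA}\Omega$, with $A=\sum_{k=1}^6\ve^kA_k$. Direct differentiation gives
\[
\begin{gathered}
e^{-iA}(h-i\ve\partial_s)\,e^{iA}\Omega=(e_0+Q)\Omega,\\
Q=\ve K+\int_0^1e^{-i\lambda A}\big(i[h,A]+\ve A'\big)e^{i\lambda A}\,d\lambda .
\end{gathered}
\]
Expanding the conjugation by Taylor's formula,
\[
Q=\sum_{k=1}^6\ve^k\big(i[h,A_k]+B_k\big)+R .
\]
Here $B_1=K$, and each later $B_k$ is a Hermitian combination of $A_j$, $A_j'$, $[h,A_j]$ and their commutators, with $j<k$. Choose $A_k=I(B_k)$ recursively. By (\ref{filter}), all these operators lie in $\cL$, and the $k$-th bracket equals $\bar B_k$, which has $\Omega$ as an eigenvector. The eigenvalues are real and can be absorbed, with $e_0$, into a phase. The resulting unit vector $\phi\propto e^{iA}\Omega$ obeys
\begin{equation}\label{phi}
i\ve\phi'=(h-\tilde R)\phi,\qquad \tilde R=e^{iA}Re^{-iA}.
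\end{equation}
By the integral form of Taylor's remainder, $\tilde R$ is a finite sum of terms, each a power $\ve^j$ with $j\ge7$ times a weighted average of $e^{i\lambda A}Be^{-i\lambda A}$ over $0\le\lambda\le1$, with $B\in\cL$. Since $V'=0$ for $s\le0$, all the $A_k$ vanish there, and $\phi(0)=\psi(0)$.

To compare $\phi$ with $\psi$, fix $s$ and take $O=V_x'(s)$. Let $O(\sigma)$ be its Heisenberg evolution under the exact dynamics between $\sigma$ and $s$. As $\sigma$ runs from $0$ to $s$, the quantity $\langle\phi(\sigma)|O(\sigma)|\phi(\sigma)\rangle$ passes from $\langle O\rangle_\psi$ to $\langle O\rangle_\phi$. By (\ref{phi}), its derivative is at most $\ve^{-1}\|[\tilde R,O(\sigma)]\|$ in modulus.

The elapsed time is at most $s_1/\ve$. By (\ref{shell}), $O(\sigma)$ is therefore an operator of norm $\|O\|$ supported in a cube of radius $\lceil2vs_1/\ve\rceil+2$, plus corrections of norm at most $C(1+r')^6e^{-r'/2}$ supported in the larger cubes $D(x,r')$. Applying (\ref{comm}) to each piece gives $\|[\tilde R,O(\sigma)]\|\le C\ve^7\ve^{-3}$. The factor $\ve^{-3}$ is the volume of the causal region; the volume of the box has dropped out. Integrating over $\sigma$ and summing over $x$,
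\begin{equation}\label{close}
|\langle V'\rangle_\psi-\langle V'\rangle_\phi|\le C\ve^3L^3 .
\end{equation}

We reach the unbounded energy through the work identity $\partial_s\langle h\rangle_\psi=\langle V'\rangle_\psi$. Expand $e^{-iA}V'e^{iA}$ to second order in $\ve$. The coefficients are local sums and the remainder has norm at most $C\ve^3L^3$. Using (\ref{close}) and $e_0'=\langle V'\rangle_\Omega$, we obtain
\begin{equation}\label{work}
L^{-3}\,\partial_s\big(\langle h\rangle_\psi-e_0\big)=\ve\,c_1(s)+\ve^2c_2(s)+O(\ve^3).
\end{equation}
The functions $c_1$ and $c_2$ do not depend on $\ve$. They and the remainder are bounded uniformly in $L$.

Because they do not depend on $\ve$, the coefficients can be identified by letting $\ve\to0$ at fixed $L$. In that limit $\|\tilde R\|=O(\ve^7)$ and $\|h\phi\|$ stays bounded. Hence $\phi$ obeys the work identity up to $O(\ve^6)$, and $\langle h\rangle_\phi-e_0$ has the same first two coefficients as $\langle h\rangle_\psi-e_0$. But
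\[
\begin{split}
\langle h\rangle_\phi-e_0&=\big\langle i[h,A]+\tfrac12[A,[h,A]]\big\rangle_\Omega+O(\ve^3)\\
&=\ve^2\langle A_1\Omega|(h-e_0)|A_1\Omega\rangle+O(\ve^3),
\end{split}
\]
and $A_1\Omega=i\cG K\Omega=-\cG^2V'\Omega$ by (\ref{filter}). It follows that, for every $L$ and $s$,
\[
\int_0^sc_1=0,\qquad L^3\int_0^sc_2=\langle V'\Omega|\cG^3|V'\Omega\rangle .
\]
We now integrate (\ref{work}) and multiply by $\kappa/b^3$. The eigenvalues of $\cG$ are $\kappa/(E_k-E_0)$, and for $k\ne0$ we have $\ve\kappa^2\langle k|V'|\Omega\rangle=H\langle k|a\partial_a\cH|\Omega\rangle$. This gives (\ref{main}). The uniform bound on $M^2$ follows from that on $c_2$, applied to a history with $\dot a\ne0$ at the given $a$. The proof is complete.

Thus $c_H=0$. No link configuration has been discarded, so whatever tunnelling between topological sectors the lattice theory contains has been included. It can affect the value of $M$, but not the power of $H$. Other observables can shift at first order, since $A_1\ne0$. The linear scaling of particle production found in a Euclidean simulation \cite{yam}, and cited in support of (\ref{conj}), is therefore no evidence about the energy.

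The surviving term is not DE either. Equation (\ref{work}) also controls the pressure, defined by $d(a^3\delta\rho)=-\delta p\,d(a^3)$. Wherever $\dot a\neq0$,
\[
\delta p=-\frac1{3a^2}\frac{d}{da}\big(a^3M^2H^2\big)+O(\ve^3),
\]
so the pressure has no linear term. Apart from the cutoff dependence of $M$, this is $-M^2(H^2+\frac23\dot H)$. The pair $(\delta\rho,\delta p)$ is then proportional to the Einstein tensor, and merely shifts $1/G$ by $-8\pi M^2/3$. This provides a check, because the off-diagonal elements of $a\partial_a\cH$ are those of the integrated trace of the stress tensor. The sum in (\ref{main}) is then the lattice form of the Adler--Zee expression for the induced Newton constant \cite{az}. The relative size of the shift is $6\times10^{-38}(M/{\rm GeV})^2$.

Some limitations should be stated. The gap is an assumption at physical couplings, though one that the advocates of (\ref{conj}) accept \cite{vwz}. We work at finite lattice spacing and have not evaluated the constant in the remainder of (\ref{main}). What is proved is that the coefficient of $H$ vanishes at each spacing; we do not construct the continuum limit. Static curved spaces lie outside our setting. So do real excitations, including the quark nuggets that \cite{ban} proposes as dark matter. Finally, nothing here explains the value of the static vacuum energy $\rho_{vac}$ that has been subtracted.

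Taking $\Psi=\psi(t)$ in (\ref{id}) combines the two results. A universe containing the evolved QCD vacuum and any colour singlet of orphans has
\[
\rho=\rho_{vac}+\rho_{col}+M^2H^2+O(H^3).
\]
The second term dilutes as $a^{-2}$, and screening can replace it by one proportional to $a^{-3}$. The third renormalises Newton's constant. Within the stated assumptions, neither colour entanglement nor the response of the QCD vacuum to expansion accounts for the dark energy.

\end{document}
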